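# Quantum graded Chern-Simons theory: D-brane annihilation and spherical twists to all loop orders

Claude

*Autonomous unpublished manuscript*

**Abstract.** We quantize the graded Chern-Simons theory of topological A-branes on a closed three-manifold, to all orders in perturbation theory and around an arbitrary flat graded superconnection. We show that the effective action of the zero modes satisfies the quantum master equation and depends only on the quasi-isomorphism class of the background. In particular, the free energy of an acyclic composite vanishes at every order beyond one loop. We then prove that the effective action is invariant under Seidel-Thomas twists. This is a duality between theories with different gauge algebras, whose backgrounds need not be quasi-isomorphic. As an application, we find nonabelian composites of every rank $(k+1|k)$ whose effective action is that of the free abelian theory.

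## 1. Introduction

Graded topological A-branes wrapping a special Lagrangian three-cycle $L$ are described at large radius by a graded Chern-Simons theory [1, 2]. Its vacua are flat superconnections, which form a triangulated category [2, 3]. The categorical picture suggests two equivalences. Adding an acyclic composite should have no physical effect, and a spherical twist [4], which acts much like a Seiberg duality [5], should preserve the dynamics. Neither is automatic in the quantum theory, because both operations change the fields which run in loops.

Lazaroiu, Roiban and Vaman [1] proved that the extended action of this theory satisfies the classical master equation. They also constructed acyclic composites under cohomological assumptions, which were later removed in [6]. Gauge fixing, the tree-level potential and the one-loop determinant were studied in [6, 7, 8]. The Reidemeister torsion of a flat superconnection is known to be a quasi-isomorphism invariant [9].

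The rigorous higher-loop results known to us concern ordinary flat connections. The acyclic case is due to Axelrod and Singer [10] and Kontsevich [11]; see also [12]. Costello [13], Cattaneo and Mnëv [14] and Iacovino [15] obtained the quantum master equation in the presence of zero modes, and a ribbon graph version appears in [16]. Mnev and Wernli [17] compare nearby vacua on the smooth irreducible locus of the moduli space. Vafa [18] observed that the vacuum diagrams of $N$ branes and $M$ antibranes without a condensate depend only on $N-M$. An algebraic approach to quantizing objects of Calabi-Yau categories is developed in [19].

The purpose of this paper is to construct the quantum theory of every composite and to prove both equivalences. To each vacuum $E$ we associate an effective action $W_E$, which contains all amplitudes with external legs and all vacuum amplitudes with at least two loops. We establish three results.

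1. $W_E$ satisfies the quantum master equation. Up to equivalence, it is an invariant of $E$ and the framed manifold $L$ (Theorem 1).
2. Quasi-isomorphic vacua have equivalent effective actions (Theorem 2).
3. If $A$ is spherical and $B$ is arbitrary, then $B$ and its twist $T_AB$ have equivalent effective actions (Theorem 3).

The first result extends [13, 14, 15] to superconnections, using the same configuration space methods. The second and third are the main results, and to our knowledge they are new.

The paper is organized as follows. Section 2 recalls the classical theory. Section 3 defines Feynman amplitudes for a class of propagators which is closed under composition, and Section 4 proves the master equation. Section 5 treats acyclic composites. Section 6 gives a formula for condensation in the quantum theory, which Section 7 applies to spherical twists. Section 8 contains our conclusions. The boundary computations are collected in two appendices.

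## 2. The classical theory and its vacua

### 2.1 The extended action

Let $L$ be a closed, connected, oriented three-manifold and $E=\oplus_nE_n$ a graded complex bundle of finite total rank. Put $\chi(E)=\sum_n(-1)^n\operatorname{rk}E_n$. The boundary algebra is $\mathcal H=\Omega^*(L,\operatorname{End}E)$, with the total grading, the Koszul sign rule and the pairing

$$\langle u,w\rangle=\int_L\operatorname{str}(uw).$$

A *vacuum* is a flat superconnection of total degree one on $E$,

$$D=v+\nabla+b_2+b_3,\qquad D^2=0,$$

whose terms have form degrees $0,1,2,3$. We write $D$ for all induced differentials as well. The master action of [1], expanded around $D$, is

$$S(\Phi)=\tfrac12\langle\Phi,D\Phi\rangle+I(\Phi),\qquad I(\Phi)=\tfrac13\langle\Phi,\Phi^2\rangle. \tag{2.1}$$

The extended string field $\Phi$ is odd, and its coordinates along $\mathcal H^k$ have ghost number $1-k$.

The complex $(\mathcal H,D)$ is elliptic. Its cohomology $\mathbf H(E)$, the space of zero modes, is therefore finite-dimensional and inherits a nondegenerate pairing.

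A *morphism* of vacua is a closed element of degree zero in $\Omega^*(L,\operatorname{Hom}(E,E'))$. It is a *gauge transformation* if it is invertible, and a *quasi-isomorphism* if its zero-form part induces an isomorphism on the $v$-cohomology of the fibers. A vacuum is *minimal* if $v=0$, in which case $\nabla$ is flat.

### 2.2 Minimal vacua

We need the following form of a standard decomposition (compare [20]).

**Lemma 1.** *Every vacuum is gauge equivalent to a direct sum $M\oplus C$, where $M$ is minimal and $1_C=Dh$ for some $h\in\Omega^*(L,\operatorname{End}C)$. Quasi-isomorphic vacua have gauge equivalent minimal parts.*

*Proof.* Flatness gives $v^2=0$ and $[\nabla,v]=0$, so $v$ has constant rank. Choose a bundle map $h_0$ of degree $-1$ such that $e_0=[v,h_0]$ is a projector whose kernel represents the fiberwise cohomology. Then $Dh_0\equiv e_0$ modulo the nilpotent ideal of forms of positive degree.

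Starting from $Dh_0$ and iterating $e\mapsto3e^2-2e^3$, we reach an idempotent $e\equiv e_0$. It is exact, being a polynomial in $Dh_0$ without constant term. The element

$$g=e_0e+(1-e_0)(1-e)\equiv1$$

is invertible and satisfies $ge=e_0g$. After the gauge transformation $g$, the projector $e_0$ is exact and $v$ is unchanged. Take $M=\ker e_0$ and $C=\operatorname{im}e_0$.

The block $M\to M'$ of a quasi-isomorphism is a morphism with invertible zero-form part, so it is invertible. ∎

## 3. Feynman amplitudes

### 3.1 Admissible kernels

Let $L[n]$ be the compactified configuration space of $n$ points in $L$ [10]. It is a compact manifold with corners. In particular, $L[2]$ is the blow-up of $L\times L$ along the diagonal, and its boundary is the sphere bundle $S(TL)$.

An *angular form* is a closed two-form $\eta$ on $S(TL)$ which is odd under the antipodal map and has fiber integral one. A framing of $L$ determines such a form, and so does a Riemannian metric [10, 12]. We fix $\eta$ and extend it radially to a collar of the boundary. Let $\rho$ be a symmetric cutoff function, supported in the collar and equal to one near the boundary.

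The pairing identifies operators on $\mathcal H$ with kernels on $L\times L$ valued in $\operatorname{End}E\boxtimes\operatorname{End}E$. Adjoints are defined by

$$\langle Xu,w\rangle=(-1)^{|X||u|}\langle u,X^\dagger w\rangle .$$

We call $X$ *symmetric* if $X^\dagger=X$, and put $\operatorname{sym}X=\frac12(X+X^\dagger)$. Since $D^\dagger=-D$, the operation $[D,\cdot\,]$ commutes with taking adjoints. An $\Omega^*(L)$-linear operator will be called a *multiplication operator*.

A kernel $k$ is *admissible* if it is a smooth form on $L[2]$ whose pullback to the boundary is

$$k|_\partial=\eta\,\sigma+\varphi, \tag{3.1}$$

with $\sigma$ and $\varphi$ pulled back from $L$. Its coefficients are $O(\mathrm{dist}^{-2})$, hence integrable. It acts on $\mathcal H$ by integration along the fibers of $L[2]\to L$, and Stokes' theorem gives

$$[D,k]=\hat\sigma+Dk. \tag{3.2}$$

Here $Dk$ is the differential of $k$ as a form on $L[2]$, which is again admissible, and $\hat\sigma$ is the multiplication operator determined by $\sigma$. Orientations are chosen so that $\hat\tau=1$, where $\tau$ is the tensor inverse to the supertrace pairing.

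Let $\mathcal A$ be the span of all compositions $k_1\cdots k_m$ of admissible kernels, with $m\ge1$. This algebra contains the smoothing operators. It is closed under adjoints and under composition with multiplication operators, and its elements have integrable kernels.

### 3.2 Amplitudes and the Ward identity

Consider a graph with the following labels:

- an $\Omega^*(L)$-multilinear map from copies of $\mathcal H$ to $\Omega^*(L)$ at each vertex;
- an element of $\mathcal H$ on each leg;
- a word $k_1\cdots k_m$ on each oriented edge.

Subdivide each edge by $m-1$ bivalent vertices, which implement composition. If the subdivided graph has $n$ vertices, its *amplitude* is obtained by pulling all labels back to $L[n]$, contracting them and integrating. An edge with both ends on the same vertex is a *tadpole*. A tadpole labeled by a single kernel contributes the form $\varphi$ of (3.1).

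The amplitude is finite, since the integrand is smooth on a compact space. For smooth kernels it is an ordinary contraction of tensors, and we use the Koszul signs of that contraction in all cases.

**Lemma 2.** *The signed sum of the amplitudes obtained by applying $D$ to one label at a time is zero. On an edge, $D$ acts as $[D,\cdot\,]$. If this leaves only a multiplication operator on the edge, its two ends are merged when they are distinct, and the term is omitted when the edge is a tadpole.*

The proof is given in Appendix A. The next lemma allows us to use operator identities inside arbitrary diagrams.

**Lemma 3.** *An amplitude depends on an edge label only through the operator in $\mathcal A$ which the label defines.*

*Proof.* Let $w$ be a linear combination of words which defines the zero operator. If the edge has distinct ends, integrate first over its subdivision points. By Fubini's theorem this produces the kernel of $w$, so the amplitude vanishes.

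Now suppose that the edge is a tadpole. By (3.2), $[D,w]=m+w'$, where $m$ is a multiplication operator and $w'$ is a combination of words. The kernel of $m$ is supported on the diagonal and that of $w'$ is integrable. Since their sum is zero, both operators vanish.

Choose an admissible $k$ with $\hat\sigma=1$, and apply Lemma 2 to the graph whose tadpole is labeled by $kw$. The term in which $k$ is replaced by $1$ is the amplitude we want. Every other term contains either $m$, or one of $w,w'$ between two distinct vertices of the subdivided graph. All these terms vanish by the first part. ∎

### 3.3 The effective interaction

For a symmetric $P\in\mathcal A$ of degree $-1$, define

$$I_P(\Phi)=\sum_\Gamma\frac{\hbar^{\ell(\Gamma)}}{|\operatorname{Aut}\Gamma|}\,\mathrm{Amp}(\Gamma). \tag{3.3}$$

The sum runs over connected trivalent graphs with at least one vertex, and $\ell(\Gamma)$ is the number of loops. Edges carry $-P$, legs carry $\Phi$, and vertices carry the polarization of $\frac13\operatorname{str}\Phi^3$.

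Give $\Phi$ weight one and $\hbar$ weight two. A graph with $n$ vertices then contributes to $e^{I_P/\hbar}$ in weight $n$, so this formal series is well defined.

Let $R$ be symmetric, of degree $-1$ and of finite rank. Expanding each edge gives Wick's formula

$$e^{I_{P+R}/\hbar}=e^{\hbar\partial_R}\,e^{I_P/\hbar}, \tag{3.4}$$

where the second order operator $\partial_R$ joins two legs by $-R$.

## 4. The quantum master equation

### 4.1 Propagators and effective actions

Choose closed representatives $\iota:\mathbf H(E)\to\mathcal H$. If $\mathbf H(E)\ne0$, then $[1]\neq0$, and we require $\iota[1]=1$. Put $\pi=\iota\iota^\dagger$. A *propagator* is a symmetric $P\in\mathcal A$ of degree $-1$ such that

$$[D,P]=1-\pi,\qquad \pi P\pi=0. \tag{4.1}$$

The *effective action* is $W_E=I_P\circ\iota$. It has ghost number zero. We write $\Delta$ for the BV Laplacian on the zero modes, which joins two legs by the inverse of the pairing.

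A *homotopy* is a series $\widetilde W=W_t+dt\,G_t$ of total degree zero, with $t\in[0,1]$, which satisfies

$$(d_t+\hbar\Delta)\,e^{\widetilde W/\hbar}=0. \tag{4.2}$$

We require that its tree-level part be at least cubic and that it be independent of the coordinate along $[1]$. Two effective actions are *equivalent*, written $W\simeq W'$, if they are joined by finitely many homotopies. For different vacua, we first identify the zero modes by an isomorphism which preserves degrees, pairings and units.

**Theorem 1.** *Every vacuum admits a propagator, and*

$$\Delta\,e^{W_E/\hbar}=0.$$

*For fixed $\eta$, the equivalence class of $W_E$ does not depend on $\iota$ or $P$. Up to equivalence, changing $\eta$ adds a constant which depends on the vacuum only through $\chi(E)$. This constant vanishes for a homotopy of framings.*

The assertions about changing $\eta$ are proved in Appendix B. We prove the others here.

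### 4.2 Construction of a propagator

Parallel transport of a flat superconnection [21] along short geodesics gives a form $U(x,y)$ near the diagonal, valued in $\operatorname{Hom}(E_y,E_x)$. It is closed, has total degree zero, and restricts to $1$ on the diagonal.

Write $X\otimes Y$ for the kernel of $u(y)\mapsto X(x,y)u(y)Y(y,x)$, with Koszul signs. Then $\tilde\tau=U\otimes U$ is a closed extension of $\tau$. By (3.2), the admissible kernel $p=\operatorname{sym}(\rho\eta\tilde\tau)$ satisfies

$$[D,p]=1-K,\qquad K\ \text{smoothing}. \tag{4.3}$$

Let $G$ be the Hodge homotopy of $(\mathcal H,D)$, so that $[D,G]=1-\Pi$ with $\Pi$ the harmonic projector. The closed smoothing operator $X=K-\pi$ vanishes on cohomology, so $\Pi X\Pi=0$. Hence $X=[D,R]$ with the smoothing operator

$$R=\operatorname{sym}(GX+\Pi XG).$$

It follows that

$$P=(1-\pi)(p+R)(1-\pi) \tag{4.4}$$

is a propagator. It differs from $p$ by a smoothing operator. This correction applies to any symmetric $p\in\mathcal A$ which satisfies (4.3).

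### 4.3 Check of the master equation

We treat families at the same time. Put $\mathbf D=d_t+D$. Let $\tilde\iota$ and a symmetric $\tilde P$, with coefficients in $\mathcal A$, depend polynomially on $t$ and $dt$. Assume that they have total degrees $0$ and $-1$ and satisfy

$$\mathbf D\tilde\iota=0,\qquad[\mathbf D,\tilde P]=1-\tilde\iota\tilde\iota^\dagger,\qquad\tilde\iota[1]=1. \tag{4.5}$$

The last condition is omitted if $\mathbf H(E)=0$. We claim that $\widetilde W=I_{\tilde P}\circ\tilde\iota$ is a homotopy.

By Lemma 2, $d_t$ of an amplitude is the signed sum of the amplitudes with $\mathbf D$ applied to one label. Sum this identity over all graphs in $e^{\widetilde W/\hbar}$. Legs and vertices are closed, so only the edges contribute.

The term $\tilde\iota\tilde\iota^\dagger$ cuts an edge into two legs joined by the inverse pairing. This gives the $\Delta$ term of (4.2).

The term $1$ merges two distinct vertices. After summation over graphs, the resulting four-valent vertex is a multiple of the polarization of $\operatorname{str}(\Phi^2\Phi^2)$. This vanishes pointwise by graded cyclicity, because $\Phi$ is odd. The same cancellation gives the classical master equation in [1].

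Finally, the cubic vertex is proportional to $\operatorname{str}(u_1[u_2,u_3])$, which vanishes when one argument is $1$. Thus $\widetilde W$ is independent of the coordinate along $[1]$, and the claim follows. A constant family gives the quantum master equation.

### 4.4 Independence of the propagator

Take two choices $(\iota_0,P_0)$ and $(\iota_1,P_1)$. Write $\iota_1-\iota_0=Ds$ with $s[1]=0$. Replacing $s$ by $(1-\pi_0)s$, we may assume that $s^\dagger1=0$. We connect the two choices by three families satisfying (4.5). Only the second is needed when there are no zero modes.

*Changing the representatives.* Put

$$\tilde\iota=\iota_0+\mathbf D(ts),\qquad \tilde R=\operatorname{sym}\big(ts\,\tilde\iota^\dagger+\iota_0\,ts^\dagger\big). \tag{4.6}$$

Then $[\mathbf D,\tilde R]=\tilde\iota\tilde\iota^\dagger-\pi_0$, so we can take $\tilde P=P_0-\tilde R$. The endpoint $P'$ satisfies $[D,P']=1-\pi_1$ and $P'1=P_01$.

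*Adding an exact term.* The operator $X=P_1-P'$ is closed. With $X_0=\pi_1X\pi_1$, we have

$$X-X_0=[D,Y],\qquad Y=\operatorname{sym}(P_1X-\pi_1XP_1)\in\mathcal A .$$

The family $P'+[\mathbf D,tY]$, with fixed $\iota_1$, ends at $P_1-X_0$.

*Adding the remaining term.* Use

$$\tilde P=P_1-(1-t)X_0,\qquad \tilde\iota=\iota_1-\tfrac12\,dt\,X_0\iota_1 .$$

The first two conditions in (4.5) are immediate. By (4.1), each $P_i1$ is closed and annihilated by $\pi_i$, hence exact. Therefore $X_01=0$, which gives the third condition. ∎

**Observation.** A vacuum is *spherical* if $\mathbf H(E)$ is two-dimensional, so that it is spanned by $[1]$ and a class of degree three. For example, flat line bundles on a rational homology sphere are spherical. The corresponding coordinates $c,c^*$ have ghost numbers $1,-2$. Since $W_E$ and all homotopies are independent of $c$, ghost number forces them to be constant. Thus

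$$W_E=F(E)=\sum_{\ell\ge2}\hbar^\ell F_\ell(E),$$

and each number $F_\ell(E)$ is an invariant for fixed $\eta$. This is why we add the condition on $[1]$ to the usual notion of homotopy [13, 15]. Without it, generators proportional to $cc^*$ could shift these numbers arbitrarily.

## 5. Acyclic composites and invariance under quasi-isomorphism

**Theorem 2.** *If $E$ and $E'$ are quasi-isomorphic, then $W_E\simeq W_{E'}$.*

Conjugation by a gauge transformation preserves admissible kernels and all Feynman integrands. By Lemma 1 and Theorem 1, it is therefore enough to find a propagator for $M\oplus C$ whose effective action equals $W_M$.

### 5.1 A propagator for strings ending on an acyclic composite

Extend $h$ from the diagonal to a form $\hat h(x,y)$ of total degree $-1$ on $L\times L$, valued in $\operatorname{Hom}(C_y,C_x)$. Then $D\hat h$ extends $1_C$. Let $\hat1_M$ be any extension of $1_M$ of degree zero.

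Define $P_C$ by the kernels

$$D\big(\rho\eta\;\hat h\otimes\hat1_M\big)\ \text{ on }\operatorname{Hom}(M,C),\qquad \operatorname{sym}D\big(\rho\eta\;\hat h\otimes D\hat h\big)\ \text{ on }\operatorname{End}C, \tag{5.1}$$

and by the adjoint of the first kernel on $\operatorname{Hom}(C,M)$. These are closed forms on $L[2]$ with boundary value $\eta\tau$. Hence $[D,P_C]=1$ on these three blocks, and their tadpole forms $\varphi$ vanish.

Let $(\iota_M,P_M)$ be a propagator for $M$, and put $P=P_M\oplus P_C$.

### 5.2 Proof of decoupling

We claim that

$$I_P(\Phi+u)=I_{P_M}(\Phi) \tag{5.2}$$

whenever $\Phi$ takes values in $\Omega^*(L,\operatorname{End}M)$ and $u$ in the span of $h$ and $1_C$.

Expand each vertex into its two cyclic orderings, so that the graphs become ribbon graphs. The propagator preserves blocks and the legs are block diagonal. Each boundary component therefore carries a single color, $M$ or $C$. The colorings which use only $M$ give the right hand side of (5.2).

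Consider a boundary component colored by $C$. After applying the Leibniz rule in (5.1), every term of the integrand contains a scalar factor

$$\operatorname{str}_C(X_1\cdots X_n),\qquad n\ge1,$$

in which each $X_i$ is a pullback of $\hat h$ or $D\hat h$. This includes the legs $h$ and $1_C$, which are pullbacks by the diagonal.

If some $X_i$ is $\hat h$, this factor is a scalar differential form of negative degree, so it vanishes. Otherwise it equals

$$d\operatorname{str}_C(\hat h\,D\hat h\cdots D\hat h),$$

which is the differential of a form of degree $-1$ and also vanishes. This proves (5.2), and it completes the proof when $M=0$.

When $M\ne0$, we must still represent the unit by $1_M+1_C$. Choose $\omega\in\operatorname{im}\iota_M$ of degree three with $\langle\omega,1_M\rangle=1$, and set

$$s(a)=\langle\omega,\iota_Ma\rangle\,h,\qquad \iota=\iota_M+Ds,\qquad R=\operatorname{sym}(s\iota^\dagger+\iota_Ms^\dagger).$$

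As in (4.6), we have $[D,P-R]=1-\iota\iota^\dagger$. The second condition in (4.1) holds because $\langle1_C,h\rangle$ and $\langle1_C,P_C1_C\rangle$ vanish by degree. Thus $P-R$ is a propagator.

Each term of the kernel of $R$ has one factor $h$, while its other factor lies in $\operatorname{im}\iota_M\oplus\mathbb C1_C$. Therefore $\partial_R$ annihilates the exponential of (5.2). Formula (3.4) gives $W_{M\oplus C}=W_M$. ∎

**Corollary.** *A vacuum is acyclic if and only if $v$ is exact in one fiber. In that case $W_E=0$ for every propagator and every angular form.*

*Proof.* Acyclicity is equivalent to exactness of $1$. Exactness of $1$ implies fiberwise exactness of $v$, and the converse follows from Lemma 1. Now apply Theorem 2 with $E'=0$, noting that homotopies are constant when there are no zero modes. ∎

In particular, this applies to the condensate considered in [1], a flat isomorphism between two branes of unit relative grade. No condition on the cohomology of $L$ is needed.

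## 6. Condensation in the quantum theory

### 6.1 Special propagators

We shall use the following identity of homological perturbation theory. Suppose that $D$ and $D'=D+\beta$ square to zero, that $\beta^\dagger=-\beta$, and that $p$ is symmetric with $[D,p]=1-K$. If $\beta p$ is nilpotent, put

$$j=(1+p\beta)^{-1},\qquad j^\dagger=(1+\beta p)^{-1},\qquad p_\beta=jp=pj^\dagger .$$

Then

$$[D',p_\beta]=1-jKj^\dagger,\qquad p_\beta^2=jp^2j^\dagger. \tag{6.1}$$

To check the first equation, multiply it by $1+p\beta$ on the left and by $1+\beta p$ on the right, and use $\beta D'+D'\beta=\beta^2$.

Call a propagator *special* if $P^2=P\pi=\pi P=0$. In this section and the next, $\eta$ is the angular form of a Riemannian metric. We need one analytic result.

> **Axelrod-Singer** [10, §2 and §4.3]. The kernel of the Hodge propagator $p_0=d^*(dd^*+d^*d)^{-1}$ on scalar forms, taken to be zero on harmonic forms, extends smoothly to $L[2]$. Its boundary value is $\eta$ plus a form pulled back from $L$.

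The statement in [10] is made for acyclic flat coefficients. The singularity is constructed locally there, as the scalar singularity tensored with the identity, and zero modes affect only a smooth remainder. The non-acyclic version is also used in [17].

**Lemma 4.** *A direct sum of minimal vacua has a special propagator which preserves the blocks of $\mathcal H$. The image of $\pi$ can be taken to contain the unit of each summand.*

*Proof.* Multiply the kernel of $p_0$ by $\rho$ and by parallel transport for the flat connection $\nabla$ on $\operatorname{End}E$. This gives a symmetric admissible kernel $p$. In flat local frames, $p$ agrees with $p_0\otimes1$ up to a smooth kernel. Since $p$ is pseudodifferential and $p_0^2=0$, both $p^2$ and $[\nabla,p]-1$ are smoothing.

The multiplication operator $\beta=D-\nabla$ lowers the degree in $\operatorname{End}E$, while $p$ preserves it. Hence $\beta p$ is nilpotent and $p_\beta\in\mathcal A$. By (6.1), both $p_\beta^2$ and $[D,p_\beta]-1$ are smoothing.

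Choose representatives block by block, including the units, and apply (4.4) to $p_\beta$, keeping the block-preserving part. We obtain a propagator $Q$ such that $Q\pi=\pi Q=0$ and $Q^2$ is smoothing. Now make the standard replacement (see, for example, [14])

$$P=QDQ=Q-Q^2D.$$

This operator is symmetric, and it lies in $\mathcal A$ because $Q^2D$ is smoothing. From $DQD=D$ we get $[D,P]=1-\pi$. Finally, $[D,Q^2]=0$ gives $P^2=QDQ^2DQ=0$. ∎

### 6.2 The effective action of a composite

Consider a direct sum $A'\oplus B$ with a special propagator $P$ which preserves blocks. Put $H=\operatorname{im}\pi$, and let $W=I_P|_H$ be the effective action.

A closed element $b\in\Omega^*(L,\operatorname{Hom}(A',B))$ of degree one defines a composite with superconnection $D'=D+b$. Cohomologous choices of $b$ are gauge equivalent, so we take $b\in H$.

Assign *charge* $+1$ to $\operatorname{Hom}(A',B)$, charge $-1$ to $\operatorname{Hom}(B,A')$ and charge zero to the diagonal blocks. All amplitudes conserve charge. Hence $W(b+\psi)$ is a finite sum at each order in $\psi$ and $\hbar$.

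The operator $\beta=[b,\cdot\,]$ raises charge, so (6.1) applies with $p=P$ and $K=\pi$. Define $\delta=\pi\beta j$ on $H$. For $\psi\in H$, applying $D$ to $j\psi=\psi-P\beta j\psi$ gives

$$D'j\psi=j\delta\psi .$$

The map $j|_H$ is isometric, because $\operatorname{im}P$ is isotropic and orthogonal to $H$. Together with (6.1), this shows that $\delta$ is a skew differential on $H$ and that $j$ identifies its cohomology with that of $D'$.

Choose representatives $H'\subset H$ for the cohomology of $\delta$, containing $1$ if that cohomology is nonzero. Let $\pi'$ be the orthogonal projector onto $H'$. Choose a symmetric $r$ of degree $-1$ on $H$ with

$$[\delta,r]=1-\pi',\qquad r\pi'=0.$$

**Proposition.** *The composite has an effective action $W'$ given by the finite-dimensional formula*

$$e^{W'/\hbar}=\Big(e^{\hbar\partial_r}e^{W_b/\hbar}\Big)\Big|_{H'},\qquad W_b(\psi)=W(b+\psi)-\tfrac12\langle\psi,\delta\psi\rangle. \tag{6.2}$$

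*Proof.* Put $P'=P_\beta+jr\pi j^\dagger$. By (6.1), it satisfies $[D',P']=1-j\pi'j^\dagger$. It annihilates $jH'$, and $j1=1$. Thus $P'$ is a propagator for $D'$, with representatives $j|_{H'}$. By (3.4), it remains to prove that

$$I_{P_\beta}(j\psi)=W_b(\psi).$$

In the expansion of $W(b+\psi)$, a vertex with two or three legs $b$ vanishes because $b^2=0$. A vertex with one leg $b$ acts as an insertion of $\beta$.

If all vertices of a connected graph are such insertions, the graph is a circle or a chain. Circles vanish by charge conservation. Chains sum to $\frac12\langle\psi,\beta j\psi\rangle=\frac12\langle\psi,\delta\psi\rangle$.

Every other graph arises from a unique trivalent graph by inserting copies of $\beta$ along its edges and legs. Summing these insertions replaces $-P$ by

$$-P+P\beta P-\dots=-P_\beta$$

and replaces $\psi$ by $j\psi$. ∎

## 7. Invariance under spherical twists

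### 7.1 The twisted vacuum

Let $A$ be spherical and let $B$ be any vacuum. Put

$$V=H^*\big(\Omega^*(L,\operatorname{Hom}(A,B)),D\big)[1].$$

A choice of closed representatives gives an evaluation map $b:V\otimes A\to B$ of degree one. The *spherical twist* $T_AB$ of Seidel and Thomas [4] is the composite of $A'=V\otimes A$ and $B$ defined by $b$.

**Theorem 3.** *For every spherical $A$, every vacuum $B$ and every angular form,*

$$W_{T_AB}\simeq W_B.$$

*In particular, if $B$ is spherical, then so is $T_AB$, and $F_\ell(T_AB)=F_\ell(B)$ for all $\ell\ge2$.*

Replacing $A$ and $B$ by their minimal parts changes $T_AB$ by an acyclic summand. By Theorem 2, we may therefore assume that both are minimal.

Filtering by degree in $\operatorname{Hom}(A,B)$ reduces the Euler characteristic of $V$ to a sum over flat bundles. Each term is a multiple of $\chi(L)=0$, so

$$\operatorname{sdim}V=0,\qquad\chi(T_AB)=\chi(B). \tag{7.1}$$

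By Theorem 1, it is then enough to use the angular form of a metric.

Take the propagator of Lemma 4 for $A\oplus B$, and extend it to $A'\oplus B$ by the identity on all factors $V$ and $V^*$. The zero modes decompose as

$$H=H_B\oplus H_+\oplus H_-\oplus\mathfrak g\oplus\mathfrak g^* .$$

Here $H_B$ represents $\mathbf H(B)$ and $H_\pm$ have charges $\pm1$. Since $A$ is spherical, the remaining summands are

$$\mathfrak g=\operatorname{End}V\otimes1_A,\qquad\mathfrak g^*=\operatorname{End}V\otimes\omega_A,$$

where $\omega_A$ is the zero mode dual to $1_A$. We now evaluate (6.2).

### 7.2 Proof of invariance

*Step 1: the fields in $\mathfrak g$ appear only in the classical vertex.* For $c$ valued in $\mathfrak g$ and $\psi$ valued in $H$, we claim that

$$W(\psi+c)-W(\psi)=I(\psi+c)-I(\psi). \tag{7.2}$$

A similar use of $P^2=0$ appears in [14]. The operator $\operatorname{ad}_c$ acts only on the $V$ indices, so it preserves $H$ and graded-commutes with $P$. Consider a vertex with a leg $c$ in any connected graph other than the single vertex with three legs. There are three cases.

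- The vertex meets two distinct internal edges. Together they form an edge labeled by $P\operatorname{ad}_cP=\pm\operatorname{ad}_cP^2=0$. The amplitude vanishes by Lemma 3, even if this new edge is a tadpole.
- The vertex meets one internal edge and another leg $u\in H$. It produces $P[c,u]=0$.
- The vertex carries a tadpole. The graph is then a linear function of $c$. Contracting the $V$ indices shows that it is proportional to $\operatorname{str}_Vc$, which has ghost number one. Amplitudes have ghost number zero, so it vanishes.

This proves (7.2).

*Step 2: the finite-dimensional propagator.* For $c\in\mathfrak g$, we have $\beta c=bc\in H_+$, and hence $\delta c=bc$. By the definition of $V$, this is an isomorphism $\mathfrak g\to H_+$.

The subspace $\Lambda=\mathfrak g\oplus H_-$ is isotropic, and

$$\Lambda^\perp=H_B\oplus\mathfrak g\oplus H_- .$$

The form $\langle u,\delta w\rangle$ on $\Lambda$ vanishes on $\mathfrak g\times\mathfrak g$ and pairs $\mathfrak g$ perfectly with $H_-$. It is therefore nondegenerate, and its inverse has no component in $H_-\otimes H_-$.

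It follows that $\Lambda\oplus\delta\Lambda$ is a nondegenerate acyclic subcomplex of $H$. Let $H'$ be its orthogonal complement. Define $r$ to be $\delta^{-1}:\delta\Lambda\to\Lambda$ on $\delta\Lambda$, and zero on $\Lambda\oplus H'$. This operator is symmetric, and its kernel is the inverse of the form just considered. Thus $\partial_r$ differentiates only along $\Lambda$, and each of its terms contains a derivative along $\mathfrak g$.

We next identify $H'$. An element $u\in\Lambda^\perp$ is orthogonal to $\delta\mathfrak g=H_+$ precisely when its $H_-$ component vanishes. In that case $\delta u\in H_+$, so $u$ is orthogonal to $\delta H_-$ precisely when $\delta u=0$. Hence

$$H'=\{\psi+c(\psi):\psi\in H_B\},$$

where $c(\psi)\in\mathfrak g$ is the unique solution of $\delta c=-\delta\psi$.

In particular, $\delta$ vanishes on $H'$ and $1\in H'$, so these data are allowed in (6.2). The projection $H'\to H_B$ is an isomorphism which preserves degrees, pairings and units.

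*Step 3: the Gaussian integral is trivial.* We claim that $W_b|_{\Lambda^\perp}$ is independent of the component along $\mathfrak g$. Write its argument as $\psi+y+c$, with components in $H_B$, $H_-$ and $\mathfrak g$.

By (7.2), the dependence of $W(b+\psi+y+c)$ on $c$ comes from the classical cubic term. Monomials in $c$ and $\psi$ which involve both vanish, because $c\psi=\psi c=0$. The term $I(c)$ vanishes because its integrand is a zero-form. Charge conservation leaves only

$$\langle y,\beta c\rangle=\langle y,\delta c\rangle .$$

This is exactly the $c$-dependent part of the quadratic term subtracted in (6.2), which proves the claim.

By Step 2, $e^{\hbar\partial_r}$ acts as the identity on $e^{W_b/\hbar}|_{\Lambda^\perp}$. Consequently,

$$W_{T_AB}\big(\psi+c(\psi)\big)=W_b(\psi)=W(\psi),\qquad\psi\in H_B. \tag{7.3}$$

The last equality follows from charge conservation, since there is no leg of negative charge to balance a leg $b$.

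*Step 4: the added branes cancel in loops.* Expand $W(\psi)$ into ribbon graphs, with boundary components colored by $A'$ or $B$. A component colored by $A'$ has no legs. Since $P$ is the identity on the $V$ indices, it contributes a factor $\operatorname{sdim}V$, which vanishes by (7.1). This is the cancellation observed in [18]. The remaining colorings sum to $W_B(\psi)$. Together with (7.3), this proves Theorem 3. ∎

### 7.3 An infinite family of dual theories

Let $L=T^3/(\mathbb Z_2\times\mathbb Z_2)$ be the Hantzsche-Wendt manifold. The group acts freely, and its linear parts are the diagonal sign matrices of determinant one. The only invariant constant forms are multiples of $1$ and of the volume form, so $L$ is a rational homology sphere.

Take $A$ to be the trivial flat line bundle, and $B$ the flat line bundle defined by the character of $dx_1$. The cohomology of $\operatorname{Hom}(A,B)$ is spanned by $dx_1$ and $dx_2\wedge dx_3$. Thus $T_AB$ has

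$$E_0=B\oplus A,\qquad E_1=A.$$

The one-form $dx_1$ makes $E_0$ a nonsplit extension of $A$ by $B$, and the two-form $dx_2\wedge dx_3$ maps $E_1$ to $B$. In the language of [1], this is a pair of unit relative grade with a two-form condensate.

The construction can be iterated. In the cohomology of $\operatorname{Hom}(A,T_AB)$, the subspace $V\otimes1_A$ cancels the cohomology of $\operatorname{Hom}(A,B)$ and leaves $V\otimes\omega_A$. Each twist therefore raises the degrees in $V$ by two. It follows that $T_A^kB$ consists of $B$ in grade zero and one copy of $A$ in each grade $0,\dots,2k-1$.

None of the evaluation maps raises the grade, so none has a zero-form part and these vacua are minimal. Their ranks are $(k+1|k)$, and Lemma 1 shows that no two are quasi-isomorphic.

The cubic vertex of a line bundle vanishes, so $F(B)=0$. Theorem 3 gives

$$F_\ell(T_A^kB)=0\qquad\text{for all }k\ge0,\ \ell\ge2 .$$

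More generally, on any rational homology sphere, every composite obtained from a flat line bundle by a sequence of spherical twists has vanishing higher-loop free energy.

## 8. Conclusions and directions for further research

We extended the classical master equation of [1] to all loop orders around every vacuum of finite rank. The resulting effective action is an invariant of objects in the derived category of flat superconnections, and it is constant on orbits of spherical twists.

These are statements about formal power series at large radius. The effective action omits two field-independent quantities, the classical value of the action and the one-loop determinant. We make no claim about their behavior under twists. It would be useful to combine Theorem 3 with the torsion of [8, 9] and so obtain a duality for the full perturbative partition function.

Theorem 3 has content only when $L$ admits spherical vacua. For cycles with positive first Betti number, one should look for an analogue involving families of flat bundles. It would also be interesting to include Wilson loops and worldsheet instantons.

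## Appendix A. Proof of the Ward identity

We prove Lemma 2 using the vanishing arguments of Kontsevich [11]; see also [12]. After subdivision, every edge carries a single admissible kernel. Apply Stokes' theorem to the integrand on $L[n]$. The interior terms give the action of $D$ on vertices and legs, together with the terms $Dk$ in (3.2). It remains to compute the boundary terms.

A face of codimension one corresponds to the collapse of a set $J$ of at least two vertices. It fibers over the configuration space of the graph with $J$ collapsed. The fiber consists of configurations of $J$ in a tangent space of $L$, modulo translations and dilations, and has dimension $3|J|-4$.

Expand each edge between distinct vertices of $J$ using (3.1). All factors except the forms $\eta$ are pulled back from the base. Each term therefore contains the fiber integral of a product of angular forms, indexed by a graph $\gamma$ on $J$. If $\gamma$ has $e$ edges, this integral is pulled back from a form on $L$ of degree

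$$2e-3|J|+4. \tag{A.1}$$

*Faces with $|J|\ge3$.* One of the following cases occurs.

1. Some vertex of $\gamma$ has at most one neighbor. The integrand depends only on the configuration of the other vertices and on at most one direction. These span a space of dimension at most $3|J|-5$, so the fiber integral vanishes.
2. Some vertex $z$ is bivalent, with distinct neighbors $x$ and $y$. The involution $z\mapsto x+y-z$, defined almost everywhere, reverses the orientation of the fiber. It exchanges the two-forms $\eta(z-x)$ and $\eta(y-z)$ and hence preserves the integrand. The integral vanishes.
3. Every vertex has valence at least three. Then (A.1) is at least four, and the form vanishes because $\dim L=3$.

*Faces with $|J|=2$.* The fiber integral of $\eta^e$ vanishes by degree when $e=0$ or $e\ge3$. For $e=2$ it vanishes because the antipodal map preserves $\eta^2$ and reverses orientation. For $e=1$ it equals one.

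In each surviving term, one edge is therefore replaced by $\hat\sigma$. Its ends are merged, and the edges parallel to it become tadpoles carrying their forms $\varphi$. All these other factors restrict to the face as smooth kernels would, so the sign is the one in (3.2). No face is associated with a tadpole itself. These are precisely the remaining terms of Lemma 2. ∎

## Appendix B. Dependence on the angular form

This is the framing anomaly of [10, 15], adapted to our backgrounds.

The antipodally odd part of $H^2(S(TL))$ is spanned by the class of an angular form. Any two angular forms therefore satisfy $\eta_1-\eta_0=d\xi$ with $\xi$ odd. They are joined on $S(TL)\times[0,1]$ by

$$\tilde\eta=\eta_0+d\tilde\xi,\qquad\tilde\xi=t\xi .$$

The family defined by a homotopy of framings also has the form $\eta_0+d\tilde\xi$, for a suitable odd $\tilde\xi$ which vanishes at $t=0$.

Let $P_0$ be the propagator of Section 4.2 for $\eta_0$. It is a single admissible kernel. On $L[2]\times[0,1]$, put

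$$\tilde P=P_0+\operatorname{sym}\mathbf D(\rho\,\tilde\xi\,\tilde\tau).$$

Its boundary value is $\tilde\eta\tau+\varphi_0$, and its differential as a form is $-\pi$. At $t=1$ it is a propagator for $\eta_1$. Indeed, the change in $\pi P\pi$ is a boundary integral of $\tilde\xi|_{t=1}$ against forms pulled back from $L$, and this vanishes because the fibers have dimension two.

Now repeat Section 4.3 and Appendix A for this family. The fiber integrals are forms on $L\times[0,1]$, so a new term can occur only when (A.1) equals four and every vertex of $\gamma$ is trivalent. Since the original graph is trivalent, $J$ is then an entire component without legs, and all its edges carry $\tilde\eta\tau$.

Such a component contributes the product of two factors. One is a one-form on $[0,1]$ which depends only on the graph and on $\tilde\eta$. The other is the contraction of the vertices with copies of $\tau$. The second factor is a polynomial in $\chi(E)$, because every boundary component of a ribbon graph gives $\operatorname{str}1=\chi(E)$.

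Summing over graphs, we obtain

$$(d_t+\hbar\Delta)\,e^{\widetilde W/\hbar}=\hbar^{-1}\alpha\;e^{\widetilde W/\hbar},$$

where the one-form $\alpha$ is independent of the fields and depends on the vacuum only through $\chi(E)$. Hence $\widetilde W-\int_0^t\alpha$ is a homotopy.

For a homotopy of framings, $\tilde\eta$ is pulled back from $S^2$. The fiber integrals then have no component of positive degree, so $\alpha=0$. This completes the proof of Theorem 1. ∎
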